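# The Kato square root problem for general nonlocal gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many nonlocal models replace the gradient by an integral of differences and keep a rough material coefficient between this operator and its adjoint. Kato's square root problem asks whether the square root of the resulting operator has the energy space as its domain. The answer is known to be positive for the classical gradient and, since very recently, for the Riesz fractional gradient. We solve the problem for general kernels under one nondegeneracy condition, with no homogeneity, symmetry or smoothness. Specifically, we (1) prove the square root estimate for systems with complex bounded measurable coefficients; (2) apply it to truncated, tempered, half-space, directional and mixed-order gradients and to their parabolic counterparts, with constants independent of the horizon; and (3) show that it fails for mollified gradients and for two-point gradients with operator-valued coefficients.

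*MSC 2020:* Primary 47A60; Secondary 35R11, 42B37, 47B44.

*Key Words and Phrases:* Kato square root problem; nonlocal gradient; fractional vector calculus; Carleson measures.

## 1. Introduction

Nonlocal gradients appear in peridynamics [21], anomalous transport [17, 19] and fractional variational problems [20]. The kernel depends on the application. It may be cut off at a finite horizon [5], tempered [19], supported in a half-space [11, 15], or concentrated on selected directions [17]. Refs. [6, 7] develop the calculus for broad classes of kernels.

Given such a gradient $\mathcal G$ and a bounded measurable elliptic matrix $A$, consider $L=\mathcal G^*A\mathcal G$. Kato's problem [13] asks whether
$$\|L^{1/2}u\|_{L^2}\simeq\|\mathcal Gu\|_{L^2}.\tag{1.1}$$
This is elementary for Hermitian $A$, but the abstract statement for nonsymmetric forms is false [16]. The nonsymmetric case matters even for real symmetric materials, because it yields Lipschitz dependence of $L^{1/2}$ on $A$.

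For $\mathcal G=\nabla$, estimate (1.1) is the theorem of Auscher, Hofmann, Lacey, McIntosh and Tchamitchian [2]. It has been extended to parabolic operators [1], the generalized Stokes operator [9] and kinetic operators [18], each of which has a nonlocal feature. The closest result to ours is due to Haardt [8], who proved (1.1) for the Riesz fractional gradient. We are not aware of a result for general kernels. Such kernels have no scale invariance and may be singular measures. Their tails may also decay too slowly for the usual off-diagonal estimates.

Our aim is to prove (1.1) whenever the symbol of $\mathcal G$ is as large as the total variation of its kernel allows. In Section 2 we state this condition and build a family of boxes from the kernel. In Section 3 we show that the resolvent is dominated, box by box, by a summable convolution. In Section 4 we prove the main result, Theorem 4.1. In Section 5 we apply it to the gradients above and to parabolic operators. In Section 6 we give two counterexamples that delimit the theorem. Three technical lemmas are proved in the Appendix.

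The reduction to a Carleson estimate and the stopping time follow Ref. [2]. The test functions are modeled on those of Ref. [4]. The commutator and Neumann series argument goes back to Sjöstrand [22]; other substitutes for Gaussian decay are used in Refs. [1, 8, 9]. The new ingredients are the boxes adapted to the kernel and the moment bound (3.3), which together replace both scaling and rapid decay. The whole-space theorems for $\nabla$, for the Riesz gradient and for the classical parabolic operator are special cases of our result and are not claimed as new.

## 2. Preliminaries on nonlocal gradients

In this section we fix the assumptions and collect auxiliary estimates. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2(\mathbb R^n)$ norm and inner product, use the unitary Fourier transform, and set $a\wedge b=\min(a,b)$. In Sections 2–4, implicit constants depend only on $n,m,N$ and the constants $\kappa,\kappa_\Omega,\lambda,\Lambda$ below.

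### 2.1. The kernel

Let $\alpha$ be a $\mathbb C^{m\times N}$-valued measure on $\mathbb R^n\setminus\{0\}$ with variation $|\alpha|$, and let $b_0,\dots,b_n\in\mathbb C^{m\times N}$. For $u:\mathbb R^n\to\mathbb C^N$ define
$$\mathcal Gu(x)=\int\alpha(dh)\big(u(x+h)-u(x)\big)+\sum_{i=1}^nb_i\partial_iu(x)+b_0u(x).\tag{2.1}$$
Its symbol is $\sigma(\xi)=\int(e^{\mathrm i\xi\cdot h}-1)\,\alpha(dh)+\mathrm i\sum_i\xi_ib_i+b_0$.

**Assumption (K).** There are $\kappa>0$ and continuous, concave, unbounded functions $\Phi_i:[0,\infty)\to[0,\infty)$ with $\Phi_i(0)=0$ such that, with $\Phi(\xi)=\sum_{i=1}^n\Phi_i(|\xi_i|)$,
$$|b_i|r+\int(1\wedge r|h_i|)\,d|\alpha|(h)\le\Phi_i(r)\qquad(r>0,\ 1\le i\le n),\tag{2.2}$$
$$|\sigma(\xi)z|\ge\kappa\big(|b_0|+\Phi(\xi)\big)|z|\qquad(\xi\in\mathbb R^n,\ z\in\mathbb C^N).\tag{2.3}$$

By (2.2), $|\sigma|\le|b_0|+2\Phi$. Hence, on $H^\Phi=\{u\in L^2:\Phi\hat u\in L^2\}$,
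$$\|\mathcal Gu\|\simeq\|(|b_0|+\Phi)\hat u\|.\tag{2.4}$$
The space $H^\Phi$ contains $H^1$, and $C_c^\infty$ is dense in it. Let $k_0$ be the least integer with $2^{k_0}\ge|b_0|$, or $k_0=-\infty$ if $b_0=0$.

### 2.2. Scales adapted to the kernel

Since $\Phi_i(2r)\le2\Phi_i(r)$, for each $k\in\mathbb Z$ we can choose $r_{k,i}\in2^{\mathbb Z}$ with
$$2^k\le\Phi_i(1/r_{k,i})<2^{k+1}.$$
Then $r_{k+1,i}\le r_{k,i}/2$. Put
$$|h|_k=\max_i|h_i|/r_{k,i},\qquad|\xi|_k^*=\sum_ir_{k,i}|\xi_i|,\qquad Z_k=\prod_ir_{k,i}\mathbb Z .$$
The *boxes of generation $k$* are $Q_z=z+\prod_i[0,r_{k,i})$, $z\in Z_k$. They form nested partitions of $\mathbb R^n$. We write $cQ$ for concentric dilates, $(F)_Q$ for means, and $E_k$ for averaging over the boxes of generation $k$.

**Lemma 2.1.** *For $l\le k$ we have $|h|_l\le2^{l-k}|h|_k$. Moreover,*
$$\sum_i\frac{|b_i|}{r_{k,i}}+\int(1\wedge|h|_k)\,d|\alpha|\lesssim2^k,\tag{2.5}$$
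$$1\wedge|\xi|_k^*\le2^{-k}\Phi(\xi)\lesssim1+|\xi|_k^*,\tag{2.6}$$
$$\sum_{k\in\mathbb Z}4^k(1\wedge|\xi|_k^*)^4\lesssim\Phi(\xi)^2.\tag{2.7}$$

Fix an even nonnegative $\varphi\in C_c^\infty((-1,1)^n)$ with integral one. Let $P_k$ be convolution with the mass-preserving dilate of $\varphi$ to the scales $r_{k,1},\dots,r_{k,n}$. Its multiplier $p_k$ satisfies
$$|1-p_k|\lesssim(1\wedge|\xi|_k^*)^2,\qquad|p_k|\lesssim(1+|\xi|_k^*)^{-2}\lesssim1\wedge(2^k/\Phi).\tag{2.8}$$

**Lemma 2.2.** *For $v\in H^\Phi$, $k\ge k_0$ and $0<\varepsilon<1$,*
$$\|E_k\mathcal Gv\|\lesssim\varepsilon^{1/2}\|\mathcal Gv\|+\varepsilon^{-1}2^k\|v\|.\tag{2.9}$$
*Furthermore, $\sum_{k\ge k_0}\|E_k(1-P_k)\mathcal Gv\|^2\lesssim\|\mathcal Gv\|^2$.*

### 2.3. Volume-constrained problems

Let $\Omega\subset\mathbb R^n$ be open and set $V=\{u\in H^\Phi:u=0\text{ a.e. outside }\Omega\}$.

**Assumption (Ω).** There is $\kappa_\Omega>0$ such that $|B\setminus\Omega|\ge\kappa_\Omega|B|$ for every $B=\{x:|x-y|_k<1\}$ with $y\notin\Omega$ and $k\in\mathbb Z$.

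This holds for $\mathbb R^n$ and for every convex open set. If all the $\Phi_i$ coincide, the sets $B$ are cubes, and it holds for every bounded Lipschitz domain. Put $d_k(x)=\inf_{y\notin\Omega}|x-y|_k$, with $\inf\emptyset=\infty$.

**Lemma 2.3.** *For $u\in V$,*
$$\sum_{k\in\mathbb Z}4^k\Big(\|u-P_ku\|^2+\|u\|^2_{L^2(\{d_k<2\})}\Big)\lesssim\|\mathcal Gu\|^2.$$

Let $A\in L^\infty(\mathbb R^n;\mathbb C^{m\times m})$ and define $a(u,v)=\langle A\mathcal Gu,\mathcal Gv\rangle$ on $V$.

**Assumption (A).** We have $\|A\|_\infty\le\Lambda$ and $\operatorname{Re}a(u,u)\ge0$ on $V$. There is a linear bijection $T:V\to V$ such that $T$ and $T^{-1}$ have norm at most $\Lambda$ for each of the norms $\|u\|$ and $\|\mathcal Gu\|$, and, for some $\lambda>0$,
$$\operatorname{Re}\langle u,Tu\rangle\ge\lambda\|u\|^2,\qquad\operatorname{Re}a(u,Tu)\ge\lambda\|\mathcal Gu\|^2\qquad(u\in V).$$

The elliptic case is $T=I$. General $T$ is needed only for parabolic operators. The adjoint form satisfies (A) with $T^{-1}$ in place of $T$ and comparable constants.

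Apply the Lax–Milgram lemma to $\mu^2\langle w,T\phi\rangle+a(w,T\phi)$. For $\mu>0$ and $f,G\in L^2$, it shows that
$$\mu^2\langle w,\phi\rangle+a(w,\phi)=\langle f,\phi\rangle+\langle G,\mathcal G\phi\rangle\qquad(\phi\in V)$$
has a unique solution $w\in V$, and that
$$\mu\|w\|+\|\mathcal Gw\|\lesssim\mu^{-1}\|f\|+\|G\|.\tag{2.10}$$
Thus the operator $L$ on $L^2(\Omega)$ associated with $a$ is m-accretive. It is injective, and $L^*$ is associated with the adjoint form. Since $L^2(\Omega)$ is dense in the dual of $V$, the domain $\mathcal D(L)$ is dense in $V$.

We use the following standard facts about an injective m-accretive operator $L$; see Ref. [10, Theorems 7.1.7 and 7.3.1] and Ref. [14, Section V.3]. The domain $\mathcal D(L)$ is a core for $L^{1/2}$, and $(L^{1/2})^*=(L^*)^{1/2}$. With absolute constants,
$$\|L^{1/2}u\|^2\simeq\int_0^\infty\|tL(1+t^2L)^{-1}u\|^2\,\frac{dt}t\qquad(u\in\mathcal D(L)).\tag{2.11}$$
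Finally, set
$$S_\varepsilon(L)=\frac2\pi\int_\varepsilon^{1/\varepsilon}\big(1-(1+t^2L)^{-1}\big)\frac{dt}{t^2}.$$
The bounded functional calculus gives, for $u\in\mathcal D(L^{1/2})$,
$$\|S_\varepsilon(L)u\|\le C\|L^{1/2}u\|,\qquad S_\varepsilon(L)u\to L^{1/2}u\quad(\varepsilon\to0),\tag{2.12}$$
with $C$ absolute.

## 3. Localization of the resolvent

In this section we show that, on gradients, the resolvent at level $k$ acts like multiplication by a matrix after averaging over the boxes of generation $k$.

Let $\mu_k=M2^k$, where $M\ge1$ is fixed in Lemma 3.1, and let $R_k=(1+\mu_k^{-2}L)^{-1}$. For $F\in L^2(\mathbb R^n;\mathbb C^m)$, define $\Theta_kF=w\in V$ by
$$\mu_k^2\langle w,\phi\rangle+a(w,\phi)=\mu_k\langle AF,\mathcal G\phi\rangle\qquad(\phi\in V).\tag{3.1}$$
By (2.10) and uniqueness,
$$\|\Theta_kF\|+\mu_k^{-1}\|\mathcal G\Theta_kF\|\lesssim\|F\|,\qquad\Theta_k\mathcal Gu=\mu_k(u-R_ku)\quad(u\in V).\tag{3.2}$$

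### 3.1. Summable off-diagonal bounds

For fixed $k$, write $[F](z)=\|F\|_{L^2(Q_z)}$, $z\in Z_k$. Call a nonnegative sequence $c$ on $Z_k$ *admissible* if
$$\sum_yc(y)\lesssim1,\qquad\sum_yc(y)(1\wedge|y|_l)\lesssim2^{l-k}\quad\text{for all }l\le k.\tag{3.3}$$

**Lemma 3.1.** *There is $M$, depending only on the structural constants, such that for every $k$ some admissible $c_k$ satisfies $[\Theta_kF]\le c_k*[F]$ for all $F\in L^2$.*

*Proof.* Until $M$ is chosen, constants do not depend on it. Take smooth cutoffs $0\le\eta_z\le1$, equal to one on $Q_z$ and supported in $3Q_z$, with $|\partial_i\eta_z|\lesssim1/r_{k,i}$. The commutator $C_z=\mathcal G\eta_z-\eta_z\mathcal G$ is
$$C_zf=\int\alpha(dh)\big(\eta_z(\cdot+h)-\eta_z\big)f(\cdot+h)+\sum_ib_i(\partial_i\eta_z)f.$$
By (2.5) it is bounded on $L^2$, so $\eta_zV\subset V$.

The function $\eta_z-\eta_z(\cdot\mp h)$ is $O(1\wedge|h|_k)$ and is supported in $3Q_z\cup(3Q_z\pm h)$. Minkowski's inequality therefore gives
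$$\|C_zf\|\le2^k(e*[f])(z),\qquad\|C_z^*G\|\le2^k(e*[G])(z),$$
where, with $e_0(y)=\mathbf 1_{\{|y|_k\le1\}}$,
$$e(y)=Ce_0(y)+C2^{-k}\int(1\wedge|h|_k)\big(\mathbf 1_{\{|y-h|_k\le2\}}+\mathbf 1_{\{|y+h|_k\le2\}}\big)\,d|\alpha|(h).$$
If $|y\mp h|_k\le2$ and $l\le k$, then $1\wedge|y|_l\le(1\wedge|h|_l)+2^{l-k+1}$. Using (2.5) at levels $k$ and $l$, we see that $e$ is admissible. So is $e_0$.

Let $w=\Theta_kF$, and abbreviate $\mu=\mu_k$ and $\eta=\eta_z$. Testing (3.1) with $\eta\phi$ gives
$$\mu^2\langle\eta w,\phi\rangle+a(\eta w,\phi)=\langle C_z^*A(\mu F-\mathcal Gw),\phi\rangle+\langle\mu\eta AF+AC_zw,\mathcal G\phi\rangle .$$
Apply (2.10) to $\eta w$, and note that $\mathcal Gw=\mathcal G(\eta w)-C_zw$ on $Q_z$. For $X=[w]+\mu^{-1}[\mathcal Gw]$ we obtain
$$X\le C_1(e_0+e)*[F]+C_1M^{-1}\,e*X.$$
Choose $M$ so that $\tilde e=C_1M^{-1}e$ has sum at most $1/2$. Since $X\in\ell^2(Z_k)$, iteration yields $X\le c_k*[F]$, where
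$$c_k=C_1\sum_{p\ge0}\tilde e^{*p}*(e_0+e).$$
The function $1\wedge|y|_l$ is subadditive. Hence, for the $p$-th term, the two sums in (3.3) are $O(2^{-p})$ and $O((p+1)2^{-p}2^{l-k})$. Thus $c_k$ is admissible. ∎

### 3.2. The principal part

By Lemma 3.1, the series $\sum_z\Theta_k(\mathbf 1_{Q_z}F)$ converges in $L^2_{\rm loc}$ whenever $[F]$ is bounded. This extends $\Theta_k$, and the estimate of the lemma persists. In particular, we may define $\gamma_k(x)\in\mathbb C^{N\times m}$ by $\gamma_k\zeta=\Theta_k\zeta$ for constant $\zeta\in\mathbb C^m$. For boxes $Q$ of generation $k$,
$$\int_Q|\gamma_k|^2\lesssim|Q|,\qquad\text{and therefore}\qquad\|\gamma_kE_kF\|\lesssim\|E_kF\|.\tag{3.4}$$

**Proposition 3.1.** *For $u\in V$,*
$$\sum_{k\ge k_0}\|\Theta_k\mathcal Gu-\gamma_kE_k\mathcal Gu\|^2\lesssim\|\mathcal Gu\|^2.$$

*Proof.* We split the difference as
$$\Theta_k(1-P_k)\mathcal Gu+(\Theta_k-\gamma_kE_k)P_k\mathcal Gu-\gamma_kE_k(1-P_k)\mathcal Gu=I_k+II_k-III_k.$$
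The term $III_k$ is square summable by (3.4) and Lemma 2.2.

For $I_k$, put $\chi=1\wedge d_k$ and $v=(1-\chi)P_ku$. Then $\chi P_ku\in V$, and
$$\|v\|+\sum_ir_{k,i}\|\partial_iv\|\lesssim\|u\|_{L^2(\{d_k<2\})}.$$
Since $k\ge k_0$, (2.4) and (2.6) give $\|\mathcal Gv\|\lesssim2^k\|u\|_{L^2(\{d_k<2\})}$. Now write
$$I_k=\Theta_k\mathcal G(u-\chi P_ku)-\Theta_k\mathcal Gv.$$
Use the identity in (3.2) for the first term and the inequality for the second. We get
$$\|I_k\|\lesssim2^k\big(\|u-P_ku\|+\|u\|_{L^2(\{d_k<2\})}\big),$$
which is square summable by Lemma 2.3.

For $II_k$, let $F\in L^2$. On a box $Q$ of generation $k$ we have $\Theta_kF-\gamma_kE_kF=\Theta_k(F-(F)_Q)$. Also,
$$\|F-(F)_Q\|_{L^2(Q-y)}\le\|F(\cdot-y)-F\|_{L^2(Q)}+\|F-(F)_Q\|_{L^2(Q)}.$$
By Lemma 3.1, the Cauchy–Schwarz inequality and Plancherel's theorem,
$$\begin{aligned}\|\Theta_kF-\gamma_kE_kF\|^2&\lesssim\sum_yc_k(y)\|F(\cdot-y)-F\|^2+\|F-E_kF\|^2\\&\lesssim\int\Big(\sum_yc_k(y)(1\wedge|\xi\cdot y|)+1\wedge|\xi|_k^*\Big)|\hat F|^2\,d\xi .\end{aligned}$$
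Here we bounded $\|F-E_kF\|^2$ by a constant times the mean of $\|F(\cdot+h)-F\|^2$ over $|h|_k<1$.

We claim that the bracket is $O(1\wedge2^{-k}\Phi(\xi))$. For $\xi\ne0$, choose $l$ with $2^{l-1}\le\Phi(\xi)<2^l$. If $l>k$, the claim follows from $\sum c_k\lesssim1$. If $l\le k$, then (2.6) gives $|\xi|_l^*<1$, so $|\xi\cdot y|\le|y|_l$. The claim then follows from (3.3) and (2.6).

Taking $F=P_k\mathcal Gu$ and using (2.8), we conclude that
$$\sum_k\|II_k\|^2\lesssim\int\sum_k(1\wedge2^{-k}\Phi)(1\wedge2^k/\Phi)^2\,|\widehat{\mathcal Gu}|^2\,d\xi\lesssim\|\mathcal Gu\|^2.\qquad∎$$

## 4. Equivalence of the square root and the nonlocal gradient

We now prove a Carleson estimate for $\gamma_k$ and deduce (1.1). The test functions are corrected constant vectors. We therefore never need a function whose nonlocal gradient has a prescribed value.

### 4.1. A Carleson estimate

**Lemma 4.1.** *For each box $Q$ of generation $l\ge k_0$ and each unit vector $\zeta\in\mathbb C^m$, there is $f\in L^2$ such that*
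$$\|f\|^2\lesssim|Q|,\qquad\operatorname{Re}\langle(f)_Q,\zeta\rangle\ge\tfrac34,\qquad\sum_{k\ge l}\int_Q|\gamma_kE_kf|^2\lesssim|Q|.$$

*Proof.* For an integer $J\ge1$, put
$$F_0=\zeta\mathbf 1_{3Q},\qquad v=\mu_{l+J}^{-1}\Theta_{l+J}F_0\in V,\qquad f=F_0-\mathcal Gv.$$
By (3.2), $\|\mathcal Gv\|\lesssim|Q|^{1/2}$ and $\|v\|\lesssim2^{-l-J}|Q|^{1/2}$. This gives the first bound. By (2.9),
$$|(\mathcal Gv)_Q|\lesssim\varepsilon^{1/2}+\varepsilon^{-1}2^{-J}.$$
Fix $\varepsilon$ and then $J$ so that $|(\mathcal Gv)_Q|\le1/4$. This gives the second bound.

For $k\ge l$ we have, on $Q$,
$$\gamma_kE_kf=\Theta_k(\zeta-F_0)+\Theta_kf+\big(\Theta_k\mathcal Gv-\gamma_kE_k\mathcal Gv\big).$$
The last term is controlled by Proposition 3.1.

If $Q_z\subset Q$ and $Q_{z-y}$ lies outside $3Q$, then $|y|_l\ge1$. Lemma 3.1 and (3.3) thus give
$$\|\Theta_k(\zeta-F_0)\|_{L^2(Q)}\lesssim2^{l-k}|Q|^{1/2}.$$

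Finally, (3.1) shows that $\langle Af,\mathcal G\phi\rangle=\mu_{l+J}^2\langle v,\phi\rangle$ for $\phi\in V$. Hence $\Theta_kf=\mu_k^{-1}\mu_{l+J}^2R_kv$, and $\|\Theta_kf\|\lesssim2^{J+l-k}|Q|^{1/2}$. Summing the squares over $k\ge l$ completes the proof. ∎

**Proposition 4.1.** *Every box $Q$ of generation $l\ge k_0$ satisfies $\sum_{k\ge l}\int_Q|\gamma_k|^2\lesssim|Q|$.*

*Proof.* Fix $Q$ and $\zeta$, and take $f$ from Lemma 4.1. Let $\{Q_i\}$ be the maximal sub-boxes of $Q$ for which
$$(|f|)_{Q_i}>K\qquad\text{or}\qquad\operatorname{Re}\langle(f)_{Q_i},\zeta\rangle<\tfrac12.$$
Let $S$ be the union of those satisfying the first condition, and let $U=Q\setminus\bigcup_iQ_i$. Then $|S|\lesssim|Q|/K$, and
$$\tfrac34|Q|\le\tfrac12|Q|+\int_{S\cup U}|f|\le\tfrac12|Q|+C|Q|^{1/2}(|S|+|U|)^{1/2}.$$
For a large structural constant $K$, it follows that $|U|\ge\vartheta|Q|$ with $\vartheta>0$ structural.

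It suffices to treat one row of $\gamma_k$. Write it as $\beta\mapsto\langle\beta,g_k(x)\rangle$ with $g_k(x)\in\mathbb C^m$. Boundedly many cones
$$\Gamma_\zeta=\big\{g:\big|g-|g|\zeta\big|\le|g|/(4K)\big\}$$
cover $\mathbb C^m$, so it also suffices to treat one cone.

Suppose that $g_k(x)\in\Gamma_\zeta$ and that the box of generation $k\ge l$ containing $x\in Q$ lies in no $Q_i$. Then $|E_kf(x)|\le K$ and $\operatorname{Re}\langle E_kf(x),\zeta\rangle\ge1/2$. Consequently,
$$|g_k(x)|\le4|\gamma_k(x)E_kf(x)|.\tag{4.1}$$

Restrict $k$ to a finite set $\mathcal I$. Let $\omega$ be the supremum, over all boxes $Q$ of all generations $l\ge k_0$, of
$$\frac1{|Q|}\sum_{k\in\mathcal I,\ k\ge l}\int_Q|g_k|^2\,\mathbf 1_{\{g_k\in\Gamma_\zeta\}}.$$
It is finite by (3.4). By Lemma 4.1, the pairs $(k,x)$ covered by (4.1) contribute $O(1)$. The remaining pairs contribute at most $\omega\sum_i|Q_i|/|Q|\le(1-\vartheta)\omega$. Thus $\omega\lesssim1$, uniformly in $\mathcal I$. ∎

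### 4.2. The square root property

**Theorem 4.1.** *Under Assumptions (K), (Ω) and (A), we have $\mathcal D(L^{1/2})=V$ and*
$$C^{-1}\|\mathcal Gu\|\le\|L^{1/2}u\|\le C\|\mathcal Gu\|\qquad(u\in V).$$
*The constant $C$ depends only on $n,m,N,\kappa,\kappa_\Omega,\lambda,\Lambda$. In particular, it does not otherwise depend on the kernel or on the functions $\Phi_i$.*

*Proof.* The dyadic Carleson lemma holds for any nested family of partitions. It states that if $c_Q\ge0$ and $\sum_{Q'\subset Q}c_{Q'}\le C|Q|$ for all boxes $Q$, then $\sum_Qc_Q|(F)_Q|^2\le4C\|F\|^2$. With Proposition 4.1, it gives $\sum_{k\ge k_0}\|\gamma_kE_kF\|^2\lesssim\|F\|^2$. By Proposition 3.1 and (3.2),
$$\sum_{k\ge k_0}\mu_k^2\|u-R_ku\|^2\lesssim\|\mathcal Gu\|^2\qquad(u\in V).$$
The terms with $k<k_0$ sum to $O(|b_0|^2\|u\|^2)$, which is $O(\|\mathcal Gu\|^2)$ by (2.4).

For $\mu_k^{-1}\le t\le2\mu_k^{-1}$, the operator $(1+\mu_k^{-2}L)(1+t^2L)^{-1}$ is a convex combination of $I$ and $(1+t^2L)^{-1}$. It is therefore a contraction, and
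$$\|tL(1+t^2L)^{-1}u\|\le2\mu_k\|u-R_ku\|.$$
Now (2.11) gives $\|L^{1/2}u\|\lesssim\|\mathcal Gu\|$ on $\mathcal D(L)$. Since $\mathcal D(L)$ is dense in $V$ and $L^{1/2}$ is closed, $V\subset\mathcal D(L^{1/2})$ with the same bound. The same holds for $L^*$.

For $u\in\mathcal D(L)$ we then have
$$\lambda\|\mathcal Gu\|^2\le\operatorname{Re}\langle Lu,Tu\rangle=\operatorname{Re}\langle L^{1/2}u,(L^*)^{1/2}Tu\rangle\lesssim\|L^{1/2}u\|\,\|\mathcal Gu\|.$$
Since $\mathcal D(L)$ is a core for $L^{1/2}$, the reverse inclusion and the reverse inequality follow. ∎

## 5. Consequences for fractional-type operators

In this section we verify Assumption (K) for the standard kernels. We then treat parabolic operators and the dependence on the coefficient.

### 5.1. Truncated, tempered and directional gradients

Let $s\in(0,1)$. Let $w\not\equiv0$ be nonnegative and nonincreasing on $(0,\infty)$, with $\int_0^1w(t)t^{-s}dt<\infty$. Let $\nu$ be a probability measure on the unit sphere such that $\int(\theta\cdot\xi)^2d\nu\ge c_0|\xi|^2$ for some $c_0>0$. Consider, componentwise for systems,
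$$\mathcal Gu(x)=\int\!\!\int_0^\infty\big(u(x+t\theta)-u(x)\big)\,\theta\,\frac{w(t)}{t^{1+s}}\,dt\,d\nu(\theta).\tag{5.1}$$
The choices $w=\mathbf 1_{(0,\delta)}$ and $w=e^{-t/\delta}$ give truncation and tempering. Uniform $\nu$ gives radial gradients, the uniform measure on a hemisphere gives half-space gradients, and atoms on the axes give coordinatewise derivatives.

The proof below uses the positivity of sine transforms of decreasing kernels, a familiar device in this setting; compare Ref. [6].

**Theorem 5.1.** *The operator (5.1) satisfies (K) with $\kappa=sc_0/(3n)$ and*
$$\Phi_i(r)=\Psi(r):=\int_0^\infty(1\wedge rt)\,w(t)\,t^{-1-s}\,dt.$$
*Hence, under (Ω) and (A), estimate (1.1) holds with constants independent of $w$.*

*Proof.* The function $\Psi$ is continuous, concave and unbounded, vanishes at zero, and satisfies (2.2). We claim that
$$\int_0^\infty\sin(rt)\,w(t)\,t^{-1-s}dt\ge\frac s3\Psi(r).\tag{5.2}$$
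By superposition and scaling, we may assume that $r=1$ and $w=\mathbf 1_{(0,\delta)}$ with $0<\delta\le\infty$. Put $F(\delta)=\int_0^\delta t^{-1-s}\sin t\,dt$.

For $\delta\le1$, the claim follows from $\sin t\ge t\sin1$. For $1\le\delta\le\pi$ we have $F(\delta)\ge F(1)$. For $\delta\ge\pi$ we have $F(\delta)\ge F(2\pi)\ge F(\pi)/2$, because $t^{-1-s}$ is decreasing and $(t+\pi)^{-1-s}\le t^{-1-s}/2$ on $(0,\pi)$. Thus, for $\delta\ge1$,
$$F(\delta)\ge\frac{\sin1}{2(1-s)},\qquad\Psi(1)\le\frac1{s(1-s)}.$$
This proves (5.2).

By (5.2) and the concavity of $\Psi$,
$$\operatorname{Im}\,\xi\cdot\sigma(\xi)\ge\frac s3\int|\theta\cdot\xi|\,\Psi(|\theta\cdot\xi|)\,d\nu\ge\frac{sc_0}3\,|\xi|\,\Psi(|\xi|).$$
Since $\Phi(\xi)\le n\Psi(|\xi|)$, condition (2.3) follows. ∎

**Remark 5.1.** The constants are independent of the horizon, the tempering rate and the normalization of the kernel. They also remain bounded as $s\to1$. The estimate is therefore uniform in both limits that recover the local model.

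### 5.2. Mixed orders and parabolic operators

Let $\partial_i^{s_i}$ have symbol $(\mathrm i\xi_i)^{s_i}$, with $0<s_i\le1$. For $s_i<1$, its kernel is a multiple of $t^{-1-s_i}dt$ on a half-axis. Hence $\mathcal G=(\partial_1^{s_1},\dots,\partial_n^{s_n})$ satisfies (K) with $\Phi_i(r)=Cr^{s_i}$. Theorem 4.1 gives
$$\|L^{1/2}u\|\simeq\sum_i\|\partial_i^{s_i}u\|$$
on $\mathbb R^n$ and on convex sets, even when $A$ couples derivatives of different orders.

Time can be treated as one more direction, using the hidden coercivity exploited in Ref. [1].

**Corollary 5.1.** *Let $\mathcal G$ and $\Omega$ satisfy (K) and (Ω). Let $A(t,x)$ be measurable, with $|A|\le\Lambda$ and $\operatorname{Re}\langle A\zeta,\zeta\rangle\ge\lambda|\zeta|^2$. Then $\mathcal H=\partial_t+\mathcal G^*A\mathcal G$ is m-accretive on $L^2(\mathbb R\times\Omega)$. The domain of $\mathcal H^{1/2}$ consists of those $u\in L^2(\mathbb R\times\Omega)$ whose extension by zero satisfies $\mathcal Gu,\ |\partial_t|^{1/2}u\in L^2$, and*
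$$\|\mathcal H^{1/2}u\|\simeq\|\mathcal Gu\|+\||\partial_t|^{1/2}u\|.$$

*Proof.* Let $\partial_\pm^{1/2}$ have symbols $(\pm\mathrm i\tau)^{1/2}$. The operator $(\mathcal G,\partial_+^{1/2},\partial_-^{1/2})$ satisfies (K) on $\mathbb R^{1+n}$, with the additional function $Cr^{1/2}$. The set $\mathbb R\times\Omega$ satisfies (Ω). The form of $\mathcal H$ is
$$a(u,v)=\langle A\mathcal Gu,\mathcal Gv\rangle+\langle\partial_+^{1/2}u,\partial_-^{1/2}v\rangle .$$
It has the required structure, and $\operatorname{Re}a(u,u)\ge0$.

Let $T$ have symbol $1+\mathrm i\varepsilon\operatorname{sgn}\tau$, with $\varepsilon=\lambda/(2\Lambda)$. Then $T$ is a bijection of the form domain, $\operatorname{Re}\langle u,Tu\rangle=\|u\|^2$, and
$$\operatorname{Re}a(u,Tu)\ge\tfrac\lambda2\|\mathcal Gu\|^2+\varepsilon\||\partial_t|^{1/2}u\|^2.$$
Thus (A) holds and Theorem 4.1 applies. ∎

### 5.3. Dependence on the coefficient

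The following consequence is obtained by the usual holomorphy argument [3, 9].

**Corollary 5.2.** *Assume (K) and (Ω), and let $A_0,A_1$ satisfy (A) with $T=I$. The associated operators satisfy*
$$\|L_1^{1/2}u-L_0^{1/2}u\|\le C\|A_1-A_0\|_\infty\|\mathcal Gu\|\qquad(u\in V).$$

*Proof.* Put $\rho=\|A_1-A_0\|_\infty$. By Theorem 4.1, we may assume $0<\rho<\lambda/4$. For $|z|<\lambda/2$, let $L(z)$ have coefficient $A_0+z(A_1-A_0)/\rho$. The map $z\mapsto S_\varepsilon(L(z))u$ is holomorphic. By (2.12) and Theorem 4.1, it is bounded by $C\|\mathcal Gu\|$. Apply Cauchy's estimate on the segment $[0,\rho]$ and let $\varepsilon\to0$. ∎

## 6. Other instances of nonlocal gradients

Two common operators fall outside Theorem 4.1. The first is the mollified gradient $\nabla(\mathsf g*u)$, with $\mathsf g$ the standard Gaussian. It has the form (2.1) but violates (2.3).

The second is the two-point gradient $u(x+h)-u(x)$, regarded as a function of $h$ in
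$$\mathfrak h=L^2(\mathbb R^n,c_{n,s}|h|^{-n-2s}dh),\qquad0<s<1.$$
We normalize $c_{n,s}$ so that $\|e^{\mathrm i\xi\cdot h}-1\|_{\mathfrak h}=|\xi|^s$. Operator-valued coefficients acting on $\mathfrak h$ are the scalar analogue of those in state-based peridynamics [21].

The square root estimate fails in both cases. The mechanism is the triangular truncation of the Hilbert matrix, as in the abstract counterexample of Ref. [16]; see also Ref. [3].

**Theorem 6.1.** *Let $n\ge1$ and $0<\varepsilon_0<1$.*

*(a) Let $G=\nabla(\mathsf g*\cdot)$. There is a measurable scalar function $A$ with $|A-1|\le\varepsilon_0$ such that, for $L=G^*AG$, no estimate $\|L^{1/2}u\|\le C\|Gu\|$ holds on $L^2(\mathbb R^n)$.*

*(b) Let $G$ be the two-point gradient. There is a measurable $A:\mathbb R^n\to\mathcal B(\mathfrak h)$ with $\|A(x)-I\|\le\varepsilon_0$ such that $L=G^*AG$, with form domain $H^s(\mathbb R^n)$, satisfies $H^s(\mathbb R^n)\not\subset\mathcal D(L^{1/2})$.*

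*Proof.* Let $g(\xi)$ be the vector-valued symbol of $G$. Put $p=|g|$ and $\mathsf n=g/p$. Set $\|u\|_X=\|Gu\|$ in case (a) and $\|u\|_X=\|u\|+\|Gu\|$ in case (b).

Suppose the assertion is false. Then every coefficient $A$ of the stated kind satisfies $\|L_A^{1/2}u\|\le C_A\|u\|_X$ on the form domain. In case (b) this uses the closed graph theorem.

*Step 1: a uniform bound.* Let $\{A_i\}$ be a countable family of continuous coefficients of the stated kind. Choose disjoint balls $B(x_{i,q},q)$, $q\in\mathbb N$. Let $A=A_i(\cdot-x_{i,q})$ on each such ball and $A=I$ elsewhere.

By (2.12), all translates of $A$ satisfy $\|S_\varepsilon(L)u\|\le C\|u\|_X$ with one constant $C$. As $q\to\infty$, the translates $A(\cdot+x_{i,q})$ converge pointwise and boundedly to $A_i$. The resolvent identity then gives strong convergence of the resolvents. Hence the same bound holds for every $A_i$.

*Step 2: linearization.* Let $\mathcal F$ be a countable family of trigonometric polynomials $B(x)=\sum_\omega e^{\mathrm i\omega\cdot x}B_\omega$ with $\|B(x)\|\le4$, scalar in case (a). Apply Step 1 to the coefficients $I+zB$, with $B\in\mathcal F$ and $z$ in a countable dense subset of the disc $|z|\le\varepsilon_0/4$. By Cauchy's estimate, the derivative at $z=0$ satisfies
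$$\Big|\frac2\pi\int_\varepsilon^{1/\varepsilon}\langle BG\mathsf R_tu,G\mathsf R_tv\rangle\,dt\Big|\le C\|u\|_X\|v\|,\qquad\mathsf R_t=(1+t^2G^*G)^{-1},\tag{6.1}$$
uniformly in $\varepsilon$ and in $B\in\mathcal F$.

Let $\xi_1,\dots,\xi_D$ be distinct integer multiples of $e_1$ of length at least $3$. Suppose that every frequency $\omega$ of $B$ is also an integer multiple of $e_1$. Take $\psi\in C_c^\infty(B(0,1/2))$ with $\|\psi\|=1$, and define
$$\hat v=D^{-1/2}\sum_k\psi(\cdot-\xi_k),\qquad\hat u=\hat v/p.$$
Then $\|v\|=1$ and $\|u\|_X\le2$. Let $\varepsilon\to0$ in (6.1) and use
$$\frac2\pi\int_0^\infty\frac{dt}{(1+t^2p^2)(1+t^2p'^2)}=\frac1{p+p'}.$$
We find that
$$\frac1D\sum_{j,k}\int|\psi(\eta)|^2\,\big\langle B_{\xi_j-\xi_k}\mathsf n(\xi_k+\eta),\mathsf n(\xi_j+\eta)\big\rangle\,\frac{p(\xi_j+\eta)}{p(\xi_j+\eta)+p(\xi_k+\eta)}\,d\eta\tag{6.2}$$
is bounded by a constant depending only on $\mathcal F$. Below, $\mathcal F$ is indexed by integers $D\ge2$ and $R\ge3$.

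*Step 3: case (a).* Take
$$\xi_k=kRe_1,\qquad B(x)=\sum_{0<|q|<D}q^{-1}e^{\mathrm iqRx_1}.$$
The classical bound for partial sums of $\sum q^{-1}\sin(qx)$ gives $|B|\le4$.

Here $g(\xi)=\mathrm i\xi e^{-|\xi|^2/2}$. As $R\to\infty$, we have $\mathsf n(\xi_k+\eta)\to\mathrm ie_1$. The quotient in (6.2) tends to $1$ for $j<k$ and to $0$ for $j>k$. Thus (6.2) tends to
$$-D^{-1}\sum_{j<k}(k-j)^{-1}.$$
This is unbounded in $D$, a contradiction.

*Step 4: case (b).* Choose a unit vector $\phi\in\mathfrak h$, supported in $1<|h|<2$, with $\beta=\langle e^{\mathrm ih_1}-1,\phi\rangle_{\mathfrak h}\ne0$. The functions $\phi_k(h)=R^{-ks}\phi(R^kh)$ are orthonormal. Take $\xi_k=R^ke_1$ and
$$B(x)f=\sum_{j\ne k}\frac{e^{\mathrm i(\xi_j-\xi_k)\cdot x}}{j-k}\,\langle f,\phi_k\rangle_{\mathfrak h}\,\phi_j\qquad(1\le j,k\le D).$$
Hilbert's inequality gives $\|B(x)\|\le\pi$. The differences $\xi_j-\xi_k$ with $j\ne k$ are pairwise distinct, so
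$$B_{\xi_j-\xi_k}=(j-k)^{-1}\langle\cdot,\phi_k\rangle_{\mathfrak h}\,\phi_j.$$
By scaling, $\langle\mathsf n(\xi_k+\eta),\phi_k\rangle_{\mathfrak h}\to\beta$ as $R\to\infty$. The quotient in (6.2) now tends to $1$ for $j>k$ and to $0$ for $j<k$. Thus (6.2) tends to
$$|\beta|^2D^{-1}\sum_{j>k}(j-k)^{-1},$$
which is again unbounded in $D$. ∎

**Remark 6.1.** Theorem 6.1 shows that neither (2.3) nor the finiteness of $m$ can simply be dropped from Theorem 4.1. We do not claim that (K) or (Ω) is necessary. Odd kernels of logarithmic order, whose cancellation violates (2.3), are not covered here. Neither are open sets with thin complement.

# Appendix

## A. Proof of Lemma 2.1

The first assertion follows from $r_{l,i}\ge2^{k-l}r_{k,i}$. For (2.5), sum (2.2) over $i$ with $r=1/r_{k,i}$.

Put $t_{k,i}=r_{k,i}|\xi_i|$. Concavity and monotonicity of $\Phi_i$ give
$$2^k(1\wedge t_{k,i})\le\Phi_i(|\xi_i|)\le2^{k+1}\max(1,t_{k,i}).\tag{A.1}$$
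Summing over $i$ gives (2.6).

For (2.7) it suffices to treat each $i$ separately. If $t_{k,i}\ge1$, then $2^k\le\Phi_i(|\xi_i|)$, so these terms sum to $O(\Phi_i(|\xi_i|)^2)$. If $t_{k,i}<1$, then (A.1) gives
$$4^kt_{k,i}^4\le\Phi_i(|\xi_i|)^2\,t_{k,i}^2.$$
These terms also sum to $O(\Phi_i(|\xi_i|)^2)$, because $t_{k+1,i}\le t_{k,i}/2$. ∎

## B. Proof of Lemma 2.2

Let $P$ be defined like $P_k$, but at the scales $\varepsilon r_{k,i}$. By (2.6) and $k\ge k_0$,
$$|\sigma(\xi)|\lesssim\varepsilon^{-1}2^k(1+\varepsilon|\xi|_k^*).$$
Hence $\|\mathcal GPv\|\lesssim\varepsilon^{-1}2^k\|v\|$.

For a box $Q$ of generation $k$,
$$\int_Q(F-PF)=\int F\,(\mathbf 1_Q-P\mathbf 1_Q).$$
The last factor is bounded by one and is supported in a subset of $3Q$ of measure $O(\varepsilon|Q|)$. The Cauchy–Schwarz inequality and summation over $Q$ give $\|E_k(1-P)F\|\lesssim\varepsilon^{1/2}\|F\|$. Taking $F=\mathcal Gv$ proves (2.9).

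For the second assertion, write $v=\sum_lv_l$, where $\hat v_l$ is the restriction of $\hat v$ to $\{2^{l-1}\le\Phi<2^l\}$. For $l\le k$, (2.6) and (2.8) give
$$\|(1-P_k)\mathcal Gv_l\|\lesssim2^{l-k}\|\mathcal Gv_l\|.$$
For $l>k$, apply (2.9) to $(1-P_k)v_l$ with $\varepsilon=2^{-2(l-k)/3}$, and use $\|v_l\|\lesssim2^{-l}\|\mathcal Gv_l\|$. In both cases,
$$\|E_k(1-P_k)\mathcal Gv_l\|\lesssim2^{-|l-k|/3}\|\mathcal Gv_l\|.$$
Young's inequality for sequences and the orthogonality of the $\mathcal Gv_l$ finish the proof. ∎

## C. Proof of Lemma 2.3

The terms $4^k\|u-P_ku\|^2$ are controlled by (2.8), (2.7) and (2.4).

Let $Q$ be a box of generation $k$ that meets $\{d_k<2\}$. Then $7Q$ contains one of the sets $B$ in Assumption (Ω), so $|7Q\setminus\Omega|\gtrsim|Q|$.

Let $q$ be a nonzero affine function. The subset of $7Q$ on which $|q|\le\varepsilon\sup_{7Q}|q|$ has measure $O(\varepsilon|Q|)$. Hence $\|q\|_{L^2(7Q)}\lesssim\|q\|_{L^2(7Q\setminus\Omega)}$. Since $u$ vanishes outside $\Omega$, it follows that
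$$\|u\|_{L^2(Q)}\lesssim\inf_{q\text{ affine}}\|u-q\|_{L^2(7Q)}.$$
The second-order Poincaré inequality, rescaled to $7Q$, bounds the right side by a constant times
$$\|u-P_ku\|_{L^2(7Q)}+\sum_{i,j}r_{k,i}r_{k,j}\|\partial_i\partial_jP_ku\|_{L^2(7Q)}.$$
Square, sum over $Q$, and use (2.8). This gives
$$\|u\|^2_{L^2(\{d_k<2\})}\lesssim\int(1\wedge|\xi|_k^*)^4|\hat u|^2\,d\xi.$$
The conclusion follows from (2.7) and (2.4). ∎
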